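# A short proof of Ma's theorem on unstable CMC spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Ma constructed asymptotically Schwarzschild 3-manifolds that contain, for every small $H>0$, an embedded unstable sphere of constant mean curvature $H$ enclosing the compact part. We give a short, self-contained proof. In Kenmotsu's complex variable, the equation of the meridian is a small perturbation of a linear equation with constant coefficients, even at the poles and necks. One application of Schauder's theorem therefore produces the whole meridian, and embeddedness reduces to the sign of one number. The same argument gives Ma's theorem on outlying spheres, and chains of any odd number of bubbles.

## 1. Background and results

Huisken and Yau [HY] showed that an asymptotically Schwarzschild end of positive mass is foliated by stable spheres of constant mean curvature (CMC). Qing and Tian [QT] proved that, outside a compact set, these are the only stable CMC spheres enclosing that set. In the exact Schwarzschild metric, Brendle [Br] proved uniqueness of embedded CMC surfaces without assuming stability. Ma [Ma] showed that stability cannot be dropped in general.

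Ma's metrics are as follows. Let $(x,r,\theta)$ be cylindrical coordinates on $\mathbb R^3$ and put $l=\sqrt{x^2+r^2}$. On the end $M\setminus K=\{l>1\}$, set
$$
g=\Big(1+\frac1l\Big)^2(dx^2+dr^2+r^2d\theta^2)+\frac{(p-1)\,\psi(r/|x|)}{l^2}\,r^2d\theta^2. \tag{1}
$$
Here $\psi$ is smooth and nondecreasing, with $\psi=0$ on $[0,\lambda]$ and $\psi=1$ on $[2\lambda,\infty]$. Ma's function $\phi_{\lambda,p}$ is $1+(p-1)\psi$.

Mean curvature means the sum of the principal curvatures. A CMC surface with unit normal $N$ and second fundamental form $A$ is *stable* if
$$
Q(f)=\int |\nabla f|^2-\big(|A|^2+\operatorname{Ric}(N,N)\big)f^2\ \ge\ 0
$$
for all smooth (equivalently, all Lipschitz) functions $f$ with $\int f=0$.

**Theorem 1.** *There are absolute constants $p_0$ and $C$ with the following property. Let $0<\lambda\le 1/4$ and $p\ge p_0$. For every sufficiently small $H>0$, the metric (1) admits a smooth embedded sphere $\Sigma(H)$ of constant mean curvature $H$ which is unstable and separates $K$ from infinity. Moreover,*
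$$
H^{-1}\le l\le 8H^{-1}\ \text{ on }\Sigma(H),\qquad \big|H^2|\Sigma(H)|-48\pi\big|\le CH .
$$

This is Ma's main theorem [Ma, Theorem 1.1], with an explicit range for $\lambda$ and with $C$ independent of $p$.

**Previous work.** The only earlier proof I know is Ma's, which takes nineteen lemmas. It shoots from the plane $x=0$ and follows the graph $r=r(x)$ through five monotonicity regimes. It then varies the initial height until the solution degenerates, and analyses the singular limit. Instability is deduced from the analysis in [QT]. In other settings, chains of spheres have been built by gluing in catenoids [BM, Bu]. There the neck sizes are determined by a leading-order flux, which vanishes in the present problem.

**What is new.** The proof below uses no shooting, phase-plane analysis, singular limit or gluing. It obtains the meridian in one step, for every $p$, and only afterwards determines whether the neck is open. Instability follows from one test function. Section 6 deduces Ma's second theorem and two results not proved in [Ma]: continuity of the family in $H$, and the existence of longer chains.

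The substitution in Section 2 is due to Kenmotsu [Ke]. From [Ma] I take the three-bubble picture and the idea of measuring the neck by a flux whose first-order term cancels. That cancellation also appears in Brendle and Eichmair [BE].

Beyond elementary analysis, the proof uses only two textbook facts [GT, Theorem 11.1 and Chapter 6]:

- A continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point (Schauder).
- A $C^2$ CMC surface in a smooth metric is smooth.

## 2. The equation

Fix $\psi$ with $\lambda\le1/4$. Until Section 5, $p$ is any real number. Put $\varepsilon=H/2$.

**Convention.** The constants $C$, and those in $O(\cdot)$, are absolute. All statements hold for $\varepsilon$ below a threshold that depends on $\psi$ and on an upper bound for $|p|$. In particular, a term bounded by $C(p,\psi)\varepsilon^{k+1}$ is $O(\varepsilon^k)$.

Multiply coordinates and lengths by $\varepsilon$. We must then find a sphere of mean curvature $2$ in the metric
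$$
g_\varepsilon=u^2(dx^2+dr^2)+v^2r^2d\theta^2,\qquad u=1+\frac\varepsilon l,\qquad v^2=u^2+\varepsilon^2(p-1)\frac{\psi}{l^2}.
$$
We work in $\Omega=\{\frac12\le l\le4\}$, where $g_\varepsilon$ is $O(\varepsilon)$-close in $C^2$ to the Euclidean metric.

Consider a surface of revolution with Euclidean unit normal $\nu$ and Euclidean mean curvature $h$. Its area element in $g_\varepsilon$ is $uv$ times the Euclidean one, and the volume element is $u^2v$ times the Euclidean one. By the first variation formula, its mean curvature in $g_\varepsilon$ is $u^{-1}(h+\partial_\nu\log(uv))$. At a point $X$ of the surface, the equation to solve is therefore
$$
h=2+\rho(X,\nu),\qquad \rho=\frac{2\varepsilon}{l}-\partial_\nu\log(uv). \tag{2}
$$
Since $\log(uv)=2\log u+\frac12\log\big(1+\varepsilon^2(p-1)\psi\,(lu)^{-2}\big)$, on $\Omega\times\{|\nu|\le1\}$ we have
$$
|\rho|+\operatorname{Lip}\rho\le C\varepsilon, \tag{3}
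$$
$$
\rho=2\varepsilon\big(l^{-1}-\partial_\nu l^{-1}\big)-\tfrac12\varepsilon^2(p-1)\,\partial_\nu(\psi l^{-2})+O(\varepsilon^2). \tag{4}
$$

Write the meridian as $\gamma=x+ir$, parametrized by Euclidean arclength $s$. Let $\gamma'=e^{i\alpha}$ and $\nu=i\gamma'$, so that $h=-\alpha'+r^{-1}\cos\alpha$. Kenmotsu's variable is $Z=re^{i\alpha}$. It satisfies
$$
Z'=i-ihZ. \tag{5}
$$
Indeed, after multiplication by $e^{-i\alpha}$, the real and imaginary parts of (5) are $r'=\sin\alpha$ and $r\alpha'=\cos\alpha-hr$. Conversely, wherever it is nonzero, a solution of (5) defines a unit-speed meridian with mean curvature $h$, by $r=|Z|$ and $x'=\operatorname{Re}Z/|Z|$.

For $h=2$, the solution with $Z(0)=0$ is
$$
Z_0(s)=\tfrac12(1-e^{-2is})=ie^{-is}\sin s .
$$
It describes a chain of tangent unit spheres. The meridian has a cusp at each point of tangency, but $Z_0$ is smooth there. This is why we perturb $Z$ rather than $\gamma$.

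## 3. Existence of the meridian

For an absolute constant $0<\eta\le1/25$, to be fixed shortly, let
$$
\mathcal K=\{Z:[0,5]\to\mathbb C\ :\ Z(0)=0,\ \operatorname{Lip}(Z-Z_0)\le\eta\}.
$$
This set is convex, and it is compact in the uniform norm by Arzelà–Ascoli.

Let $Z\in\mathcal K$, and note that $\operatorname{Im}Z_0=\frac12\sin2s$. Within distance $1/4$ of each point $k\pi/2$, $k=0,1,2,3$, the function $\operatorname{Im}Z$ is monotone, with slope at least $1/2$ in absolute value. Elsewhere it has the sign of $\sin2s$. So $\operatorname{Im}Z$ has exactly four zeros $0=s_0<s_1<s_2<s_3$, with signs $+,-,+$ between them, and
$$
|s_k(Z)-s_k(\tilde Z)|\le2\|Z-\tilde Z\|_\infty\qquad(Z,\tilde Z\in\mathcal K). \tag{6}
$$
In particular, $Z$ has finitely many zeros. Define
$$
\gamma(s)=\int_{s_3}^s\frac{\operatorname{Re}Z}{|Z|}\,dt+i|Z(s)|,\qquad \nu=\frac{iZ}{|Z|}\quad\text{where }Z\ne0 .
$$
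If $Z_j\to Z$ in $\mathcal K$, then $\nu_j\to\nu$ almost everywhere. Hence $\gamma_j\to\gamma$ uniformly, by (6) and dominated convergence.

The curve $\gamma_0$ belonging to $Z_0$ runs along the unit semicircle from $-3$ to $-1$, and then along the unit circle centred at $0$, reaching $i$ at $s=3\pi/2$. By the continuity just proved, we can fix $\eta$ so that
$$
|\gamma-\gamma_0|\le\tfrac1{10}\qquad\text{for all }Z\in\mathcal K. \tag{7}
$$
Then $\gamma$ lies in $\Omega$, and we may define
$$
(TZ)(s)=Z_0(s)-i\int_0^se^{-2i(s-t)}\rho(\gamma(t),\nu(t))\,Z(t)\,dt .
$$
By (3), $\operatorname{Lip}(TZ-Z_0)\le C\varepsilon$, so $T$ maps $\mathcal K$ into itself. It is continuous by dominated convergence. **By Schauder's theorem, $T$ has a fixed point.**

Let $Z$ be any fixed point. The product $\rho Z$ extends continuously by $0$ to the zeros of $Z$. So $Z$ is $C^1$ and solves (5) with $h=2+\rho(\gamma,\nu)$. Wherever $Z\neq0$, the curve $\gamma$ is thus a smooth solution of (2). We also have
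$$
Z=Z_0+O(\varepsilon),\qquad s_k=k\pi/2+O(\varepsilon), \tag{8}
$$
and (5) gives
$$
(\operatorname{Re}Z)'=h\operatorname{Im}Z,\qquad (|Z|^2)'=2\operatorname{Im}Z. \tag{9}
$$
Since $h>0$, it follows that
$$
\operatorname{Re}Z\ \text{ strictly increases on }[0,s_1]\text{ and }[s_2,s_3],\text{ and strictly decreases on }[s_1,s_2]. \tag{10}
$$
The shape of $\gamma$ is therefore decided by the real number
$$
a=Z(s_2),
$$
which is the signed radius of the neck.

## 4. The sign of the neck

**Lemma.** *There is an absolute constant $P>0$ such that $a\ge\varepsilon^2$ if $p\ge1+P$, and $a\le-\varepsilon^2$ if $p\le1-P$.*

*Proof.* **Reduction to a round sphere.** By (9), $(\operatorname{Re}Z-|Z|^2)'=\rho\operatorname{Im}Z$. Integrating, and using (3) and (8), we get
$$
a=a^2+\int_0^{s_2}\rho\operatorname{Im}Z\,ds=\int_0^\pi\rho(\gamma,\nu)\sin s\cos s\,ds+O(\varepsilon^2). \tag{11}
$$
Let $c=-x(\pi/2)$. By (7), $1.9\le c\le2.1$. Let $S$ be the Euclidean unit sphere centred at the point $x=-c$ of the axis. For $0<s<\pi$, its normal is $\nu_0=iZ_0/|Z_0|=-e^{-is}$ and its meridian is $\sigma=-c+\nu_0$. The elementary inequality
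$$
\Big|\frac z{|z|}-\frac w{|w|}\Big|\le\frac{2|z-w|}{|w|} \tag{12}
$$
gives $|\gamma'-\sigma'|=|\nu-\nu_0|\le C\varepsilon/\sin s$ almost everywhere. At $s=\pi/2$ we have $\gamma-\sigma=O(\varepsilon)$. Since $1/\sin s$ increases away from $\pi/2$, integration gives $|\gamma-\sigma|\le C\varepsilon/\sin s$. Hence, by (3),
$$
|\rho(\gamma,\nu)-\rho(\sigma,\nu_0)|\le C\varepsilon^2/\sin s .
$$
The factor $\sin s$ in (11) cancels this denominator. Writing $\nu_x=-\cos s$ for the axial component of the normal of $S$, we obtain
$$
a=-\frac1{2\pi}\int_S\rho\,\nu_x\,dA+O(\varepsilon^2).
$$

**The first-order term vanishes.** The functions $l^{-1}$ and $w=x+c$ are harmonic in the ball bounded by $S$, and $w=\partial_\nu w=\nu_x$ on $S$. Green's identity gives $\int_S(l^{-1}-\partial_\nu l^{-1})\nu_x\,dA=0$. So, by (4),
$$
a=\varepsilon^2\big((p-1)J+O(1)\big),\qquad J=\frac1{4\pi}\int_S\nu_x\,\partial_\nu(\psi l^{-2})\,dA. \tag{13}
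$$

**The coefficient $J$ is positive.** Let $\beta$ be the angle from the negative $x$-axis. Near $S$ we have $\psi=\psi(\tan\beta)$, so $\partial_\beta\psi\ge0$. For $\beta<\beta_*=\arcsin(1/c)$, a ray from the origin at angle $\beta$ meets $S$ at the two distances
$$
l_\pm=c\cos\beta\pm D,\qquad D=\sqrt{1-c^2\sin^2\beta},\qquad l_+l_-=c^2-1 .
$$
At these points $\nu=\pm D\,e_l+c\sin\beta\,e_\beta$ in the orthonormal polar frame. Therefore
$$
\partial_\nu(\psi l^{-2})=\frac{\mp2D\psi+c\sin\beta\,\partial_\beta\psi}{l_\pm^{3}},\qquad
dA=\frac{2\pi l_\pm^2\sin\beta}{D}\,d\beta,
$$
$$
\frac{\nu_x}{l_\pm}=\frac c{l_\pm}-\cos\beta=\frac{\cos\beta\mp cD}{c^2-1}.
$$
Multiplying these and adding the contributions of the two signs gives
$$
J=\frac c{c^2-1}\int_0^{\beta_*}\Big(2D\psi+\frac{\sin\beta\cos\beta}{D}\,\partial_\beta\psi\Big)\sin\beta\,d\beta .
$$
Both terms are nonnegative. Since $\lambda\le1/4$, we have $\psi=1$ for $\sin\beta\ge1/\sqrt5$, whereas $\sin\beta_*\ge1/2.1>1/\sqrt5$. So $J$ is bounded below by a positive absolute constant, and (13) proves the lemma. ∎

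## 5. Proof of Theorem 1

Let $p\ge p_0:=1+P$. By the lemma and (10), $\operatorname{Re}Z>0$ on $(0,s_3]$. This says that $r>0$ and $x'>0$ there. So $\gamma|_{[0,s_3]}$ is a graph over the $x$-axis, starting on the axis and ending on the plane $x=0$. Rotate it about the axis and reflect in this plane. The result is an embedded sphere $\Sigma\subset\Omega$.

**Smoothness.** Since $Z(s_3)$ is real and positive, $\gamma$ meets the plane $x=0$ orthogonally. The metric is even in $x$, so uniqueness for ODEs shows that the reflected curve is the smooth continuation of $\gamma$.

At the pole, $Z'(0)=i$. Hence $\gamma'\to i$, and $h$ has a limit $h_0$ as $s\downarrow0$. By (9) and l'Hôpital's rule, the Euclidean principal curvature $x'/r=\operatorname{Re}Z/|Z|^2$ tends to $h_0/2$. So does the other one, $h-x'/r$. Near the pole, $\Sigma$ is thus a graph over a plane whose gradient tends to zero and whose Hessian tends to a multiple of the identity. It follows that $\Sigma$ is $C^2$ and has mean curvature $2$ in $g_\varepsilon$ everywhere. Hence it is smooth.

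**Position.** The solid bounded by $\Sigma$ contains the origin, and $\Sigma\subset\Omega$. So this solid contains $\{l<1/2\}$. The sphere $\Sigma(H)=\varepsilon^{-1}\Sigma$ therefore separates $K$ from infinity, and it lies in $\{H^{-1}\le l\le8H^{-1}\}$.

**Area.** By (8),
$$
H^2|\Sigma(H)|_g=4|\Sigma|_{g_\varepsilon}=16\pi\int_0^{s_3}uv\,|Z|\,ds=16\pi\int_0^{3\pi/2}|\sin s|\,ds+O(\varepsilon)=48\pi+O(H).
$$

**Instability.** Let $f=\sin s$ for $0\le s\le\pi$ and $f=0$ for $\pi\le s\le s_3$. Extend $f$ to $\Sigma$ as an odd function of $x$. Then $f$ is Lipschitz and $\int_\Sigma f=0$. In $g_\varepsilon$ we have $|A|^2\ge\frac12(\operatorname{tr}A)^2=2$ and $\operatorname{Ric}=O(\varepsilon)$. Therefore
$$
Q(f)\le4\pi\int_0^\pi(\cos^2s-2\sin^2s)\sin s\,ds+O(\varepsilon)=-8\pi+O(\varepsilon)<0 .
$$
This completes the proof of Theorem 1. ∎

## 6. Further consequences

### 6.1 Outlying spheres

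Call a sphere in the end *outlying* if the solid it bounds in $\mathbb R^3$ does not contain the origin. Large outlying CMC spheres, in fact stable ones, were first constructed in [BE]. The following is [Ma, Theorem 1.2].

**Theorem 2.** *There is an asymptotically Schwarzschild manifold of mass $1$ containing sequences of embedded coaxial spheres $\Sigma_n^1,\Sigma_n^2,\Sigma_n^3$, all three with the same constant mean curvature $H_n\to0$. The sphere $\Sigma_n^3$ separates the compact part from infinity. The spheres $\Sigma_n^1$ and $\Sigma_n^2$ are outlying and are tangent to $\Sigma_n^3$ at its two poles.*

*Proof.* Let $I=[1-P,1+P]$, and let $\Pi:\mathbb R\to I$ be the nearest-point projection. Write $T_p$ for $T$. For small $\varepsilon$, Schauder's theorem gives a fixed point of the continuous map
$$
\mathcal K\times I\to\mathcal K\times I,\qquad (Z,p)\mapsto\big(T_pZ,\ \Pi(p-Z(s_2))\big).
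$$
At this fixed point, $a>0$ would force $p=1-P$, and $a<0$ would force $p=1+P$. Both contradict the lemma, so $a=0$.

By (10), $r>0$ and $x'>0$ on $(0,s_2)\cup(s_2,s_3]$. Since $Z(s_2)=0$ and $Z'(s_2)=i$, the pole argument of Section 5 applies on each side of $s_2$. Thus $\gamma|_{[0,s_2]}$ generates a smooth embedded CMC sphere in $\{x<0\}$, and its mirror image is a second one. The arc $\gamma|_{[s_2,s_3]}$ and its mirror image generate a third. It encloses the origin and is tangent to the other two at its poles.

Do this with $\varepsilon_n=16^{-n}$ for all large $n$, obtaining parameters $p_n\in I$. In the original scale the three spheres lie in the shell $\{\frac12 16^n\le l\le4\cdot16^n\}$. Consecutive shells are separated by a factor $2$. So there is a smooth function $p(l)$, equal to $p_n$ on the $n$-th shell, with $|p^{(k)}(l)|\le C_kl^{-k}$ for all $k\geq 0$.

Use $p(l)$ in (1) for large $l$, and extend to a smooth metric on $\mathbb R^3$. This metric differs from $(1+\frac1{2l})^4\delta$ by a tensor whose $k$-th derivatives decay like $l^{-2-k}$ for every $k\ge0$. It contains all the required spheres. ∎

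### 6.2 Continuity in $H$

*For $p\ge p_0$ and small $H$, the fixed point of $T$ is unique, and the meridian of $\Sigma(H)$ depends continuously on $H$.*

*Proof.* Let $Z,\tilde Z$ be fixed points and put $m=\|Z'-\tilde Z'\|_\infty$. By (12), $|\nu-\tilde\nu|\le2ms/|Z|$.

By Section 3 and the lemma, $|Z|\ge s/2$ for $s\le\frac14$, and $|Z|\ge\max(\varepsilon^2,|s-s_2|/2)$ for $|s-\pi|\le\frac14$. Elsewhere $|Z|\ge1/C$. Integrating and using (6), we get $\|\gamma-\tilde\gamma\|_\infty\le Cm|\log\varepsilon|$.

Now (3) gives $\|\rho Z-\tilde\rho\tilde Z\|_\infty\le C\varepsilon|\log\varepsilon|\,m$, where $\tilde\rho=\rho(\tilde\gamma,\tilde\nu)$. The definition of $T$ then yields $m\le C\varepsilon|\log\varepsilon|\,m$, so $m=0$. Since $\mathcal K$ is compact and $T$ is jointly continuous in $(\varepsilon,Z)$, the unique fixed point is continuous in $\varepsilon$. ∎

### 6.3 Longer chains

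*Let $n\ge1$ and $0<\lambda\le1/(4n)$. If $p\ge p_0(n)$, then for all small $H>0$ the metric (1) admits an embedded unstable sphere of constant mean curvature $H$ which separates $K$ from infinity and satisfies $\big|H^2|\Sigma|-16(2n+1)\pi\big|\le C_nH$.*

*Proof.* Let all constants depend on $n$. Replace $[0,5]$ by $[0,(n+\frac12)\pi+\frac14]$, replace $\Omega$ by $\{\frac12\le l\le2n+2\}$, and replace $\frac1{10}$ in (7) by $\frac1{10n}$. Now $\operatorname{Im}Z$ has zeros $s_0<\dots<s_{2n+1}$, and we normalize $x(s_{2n+1})=0$. Section 3 gives a fixed point as before.

For $1\le k\le n$, the proof of the lemma, applied on $[(k-1)\pi,k\pi]$, gives
$$
Z(s_{2k})-Z(s_{2k-2})=\varepsilon^2\big((p-1)J_k+O(1)\big).
$$
Here $J_k$ is the integral $J$ for a value of $c$ within $\frac1{10n}$ of $2(n-k+1)$. Then $c^2-1\le4n^2-\frac12$, so $\tan\beta_*=(c^2-1)^{-1/2}$ exceeds $\frac1{2n}\ge2\lambda$ by a definite amount. Hence $J_k$ has a positive lower bound depending only on $n$.

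For large $p$, all the interior minima $Z(s_2),\dots,Z(s_{2n})$ of $\operatorname{Re}Z$ are therefore positive. Section 5 now applies with $s_{2n+1}$ in place of $s_3$, and $\int_0^{(n+1/2)\pi}|\sin s|\,ds=2n+1$ gives the area. ∎
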